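\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[in]{fullpage}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\LS}{\mathsf{LS}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ini}{in}
\def\k{\Bbbk}
\def\calL{\mathcal{L}}
\def\calN{\mathcal{N}}
\def\sfD{\mathsf{D}}
\def\sfE{\mathsf{E}}
\def\sfK{\mathsf{K}}
\def\sfM{\mathsf{M}}

\title{Finite bases of identities in left-symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over a field of zero characteristic, every variety of Novikov algebras is finitely based, while a left-symmetric algebra may have no finite basis of identities even if it is finite-dimensional. We extend the first of these results from vector fields on the line to vector fields in any dimension, under a condition on right multiplications. We prove that a variety of left-symmetric algebras is finitely based whenever it has finite rank and the right multiplications commute on some right power of its algebras. Finite rank is automatic for finite-dimensional algebras and for algebras of polynomial vector fields. In particular, all right nilpotent algebras of these two kinds are finitely based. We also show that the codimensions of each variety in our class satisfy a linear recurrence with polynomial coefficients.
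\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-symmetric algebra}, or pre-Lie algebra, over a field $\k$ is a vector space $A$ with a bilinear product satisfying
\[
(x\circ y)\circ z-x\circ(y\circ z)=(y\circ x)\circ z-y\circ(x\circ z).
\]
The basic example is the algebra $\calL_n$ of polynomial vector fields in the variables $s_1,\ldots,s_n$, with $f\partial_i\circ g\partial_j=f\,\partial_i(g)\,\partial_j$. Its identities were studied by Kozybaev and Umirbaev \cite{KU}. Left-symmetric algebras in which the right multiplications $R_y\colon x\mapsto x\circ y$ commute are called \emph{Novikov algebras}. In zero characteristic, their variety is generated by $\calL_1$ \cite{MLU}.

This paper asks how much of the PI-theory of Novikov algebras survives in higher dimensions. The field $\k$ has zero characteristic throughout, so varieties correspond to ideals of operads.

\subsection{Finite basis of identities}
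Kemer \cite{Kem} proved that every variety of associative algebras is finitely based. Dotsenko, Ismailov and Umirbaev \cite{DIU} proved the same for Novikov algebras. For left-symmetric algebras in general this is false: Ismailov and Umirbaev \cite{IU} found a finite-dimensional metabelian algebra without a finite basis of identities. (They work with the opposite product.) Thus neither solvability nor a bound on the dimension is enough.

We give a sufficient condition that applies in every dimension. Define the \emph{right powers} of $A$ by $A^{[0]}=A$ and $A^{[j+1]}=A^{[j]}\circ A$. The right multiplications commute on $A^{[d]}$ if and only if $A$ satisfies the identity
\begin{equation}\tag{$\mathrm{C}_d$}\label{eq:C}
(w\circ y)\circ z=(w\circ z)\circ y,\qquad w=(\cdots((x_0\circ x_1)\circ x_2)\cdots)\circ x_d .
\end{equation}
For $d=0$ we get Novikov algebras. Every \emph{right nilpotent} algebra, that is, one with a zero right power, satisfies \eqref{eq:C} for some $d$. We also use a weak form of the Capelli identities, which we call \emph{finite rank} (Section~\ref{sec:rank}). It holds in finite-dimensional algebras, in the algebras $\calL_n$, and in Novikov algebras.

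Our main result, Theorem~\ref{th:main}, says that \emph{every variety of left-symmetric algebras of finite rank satisfying one of the identities \eqref{eq:C} is finitely based}. Its case $d=0$ is the zero characteristic finite basis theorem of \cite{DIU}. It applies to every algebra in the variety generated by
\[
\calN_n=\Bigl\{\sum_{i=1}^n f_i\partial_i\in\calL_n : f_i\in\k[s_1,\ldots,s_{i-1}]\text{ for all } i<n\Bigr\},
\]
where $f_n$ is arbitrary. Here $\calN_1=\calL_1$, and $\calN_n$ contains all strictly triangular vector fields.

The theorem stops short of the central problems of this area. It does not decide whether all varieties of Lie algebras are finitely based \cite[Problem~8.9]{Dre}. Nor does it treat the Lie identities of vector fields, which were recently determined in dimension one \cite{DPWZ}, or the full algebras $\calL_n$ with $n\ge2$.

\subsection{Codimensions and solvability}
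The \emph{codimension} $c_r$ of a variety is the dimension of the arity $r$ component of its operad. For Novikov algebras, $c_r=\binom{2r-2}{r-1}$ \cite{DzL}, so the series $\sum c_rz^r$ need not be rational. We prove that for all varieties covered by Theorem~\ref{th:main} this series is \emph{holonomic}: its coefficients satisfy a linear recurrence with polynomial coefficients. We also observe that the criterion of Lie-solvability from \cite{DIU} extends to all varieties satisfying \eqref{eq:C}.

\subsection{Rooted trees and monomials}
The proof in \cite{DIU} represents Novikov operations by differential monomials and applies Higman's lemma. Left-symmetric operations are rooted trees, and two difficulties appear. First, a substitution redistributes the branches of a tree, so its effect depends on the place that the substituted variable occupies in each term. We deal with this by ordering trees according to the heights of their vertices, which no substitution can decrease. Second, trees with ordered vertices contain infinite antichains, even when their height is bounded. We deal with this by viewing the edges near the leaves as contractions of vectors with covectors. Higman's lemma then applies to monomials in their coordinates, and a Reynolds operator brings us back to trees.

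Higman's lemma has been used for polynomial rings in infinitely many variables since the work of Cohen \cite{Coh}; see \cite{SS} for a general framework. We learned the idea of combining it with invariant theory from the work of Draisma and Kuttler on tensors of bounded rank \cite{DK}.

\subsection{Structure of the paper}
Section~\ref{sec:recoll} collects the background and defines the rank. In Section~\ref{sec:model} we study a combinatorial model in which substitutions are replaced by the addition of vertices, and prove the finiteness statements for that model. In Section~\ref{sec:main} we show that the leading forms of identities obey the rules of the model, and deduce the main results.

\section{Recollections}\label{sec:recoll}

\subsection{The operad of left-symmetric algebras}
We denote this operad by $\LS$. By a theorem of Chapoton and Livernet \cite{CL}, for a finite set $X$ the space $\LS(X)$ has a basis of rooted trees with vertex set $X$. The structure is as follows.
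\begin{itemize}
\item The product $S\circ T$ is the sum, over all vertices $v$ of $T$, of the trees obtained by making the root of $S$ a child of $v$.
\item To substitute a tree $S$ for a vertex $v$ of $T$, put the root of $S$ in the place of $v$, and sum over all ways of attaching the former children of $v$ to vertices of $S$.
\end{itemize}
We write $y(S_1,\ldots,S_j)$ for the tree with root $y$ and branches $S_1,\ldots,S_j$. A \emph{leaf} is a vertex without children. The \emph{height} of a vertex is the largest number of edges in a path going from it away from the root. The height of a tree is that of its root.

\subsection{Rank}\label{sec:rank}
Let $n\ge1$. We say that an algebra or a variety has \emph{rank at most $n$} if, for every tree $T$ and any $n+1$ of its leaves, the alternation of $T$ over all permutations of these leaves is an identity. This property passes to subvarieties.

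\begin{proposition}\label{prop:examples}
Algebras of dimension at most $n$ and the algebra $\calL_n$ have rank at most $n$. The subspace $\calN_n$ is a subalgebra of $\calL_n$ satisfying $(\mathrm{C}_{n-1})$.
\end{proposition}

\begin{proof}
The claim about dimension is clear. In $\calL_n$, the value of the tree $y(S_1,\ldots,S_j)$ is given by Cayley's formula
\[
\sum_{i_1,\ldots,i_j}(S_1)_{i_1}\cdots(S_j)_{i_j}\,\partial_{i_1}\cdots\partial_{i_j}(y),
\]
where subscripts denote components of vector fields. So the value of a tree is $\k[s_1,\ldots,s_n]$-linear in each leaf. Since $\calL_n$ is a free module of rank $n$, an alternation in $n+1$ leaves vanishes.

The formula $(u\circ v)_j=\sum_iu_i\partial_i(v_j)$ shows that $\calN_n$ is a subalgebra. It also shows, by induction on $j\le n-1$, that the first $j$ components of any element of $\calN_n^{[j]}$ vanish. Hence the elements of $\calN_n^{[n-1]}$ have the form $f\partial_n$. On such elements, $R_v$ is the multiplication by the function $\partial_n(v_n)$.
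\end{proof}

\subsection{Words and invariants}
A partially ordered set is \emph{well partially ordered} if every infinite sequence $a_1,a_2,\ldots$ in it has terms $a_i\le a_j$ with $i<j$. Finite sets and $\mathbb N$ have this property, and it is preserved by finite products. A word \emph{embeds} in another one if it is letterwise less than or equal to some subsequence of the latter. Higman's lemma \cite{Hig} says that words over a well partially ordered alphabet are well partially ordered by embedding.

We also need the two fundamental theorems of invariant theory for $GL_n$ \cite{GW}. The polynomial invariants of finitely many vectors and covectors are generated by their pairings. The ideal of relations between the pairings is generated by the minors of size $n+1$ of the matrix that they form. Finally, let $G$ be a product of general linear groups acting rationally on a commutative algebra. Then there is a projection $\rho$ onto the invariants, the \emph{Reynolds operator}, which preserves every $G$-stable subspace and satisfies $\rho(\nu f)=\rho(\nu)f$ for invariant $f$.

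\section{A combinatorial model}\label{sec:model}

Fix $d\ge0$ and $n\ge1$. The objects of this section record what remains of a rooted tree modulo \eqref{eq:C}. The reader should think of the level of a vertex as its height, truncated at $d+1$.

\subsection{Diagrams and extensions}
Let $0\le m\le d$. A \emph{levelled set of type $m$} is a finite totally ordered set $V$ with a function $\ell\colon V\to\{0,\ldots,d+1\}$, subject to the following condition. If $m=d$, some element has level $d$. If $m<d$, the largest level is $m$, and exactly one element has that level. Thus $m=\min(\max\ell,d)$. Elements of level less than $m$ are called \emph{low}, and elements of level at least $d$ are called \emph{tall}.

A \emph{diagram} on $V$ is a pair $(\pi,k)$ with the following properties.
\begin{itemize}
\item[(D1)] The map $\pi$ assigns to each low element $v$ an element $\pi(v)\in V$ of larger level, its \emph{parent}.
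\item[(D2)] Each element $u$ with $1\le\ell(u)\le m$ is the parent of some element of level $\ell(u)-1$.
\item[(D3)] The function $k$ assigns a positive integer to each element of level $d+1$. If $m=d$, the sum of these integers is the number of tall elements minus one.
\end{itemize}
Let $\sfD(V)$ be the vector space with these diagrams as a basis.

We write $U\subset V$ for an inclusion of levelled sets of the same type that respects orders and levels, and we call the elements of $V\setminus U$ \emph{new}. An \emph{extension} from $U$ to $V$ is a pair $\varepsilon=(\pi,k)$ of the following kind. The map $\pi$ assigns to each new low element an element of $V$ of larger level, in such a way that (D2) holds for all new $u$. The function $k$ assigns a non-negative integer to each element of $V$ of level $d+1$. It is positive on new elements, and its sum is the number of new tall elements.

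An extension sends a diagram on $U$ to a diagram on $V$: we take the union of the parent maps and add the functions $k$. This gives an injective linear map $\varepsilon\colon\sfD(U)\to\sfD(V)$. A \emph{submodule} of $\sfD$ is a collection of subspaces $N(V)\subset\sfD(V)$ preserved by isomorphisms of levelled sets and by extensions.

Let $\Gamma$ be a diagram, and let $v_0,\ldots,v_n$ be distinct low elements of the same level. For a permutation $\sigma$ of $\{0,\ldots,n\}$, let $\Gamma^\sigma$ be obtained by changing the parent of each $v_i$ to $\pi(v_{\sigma(i)})$. It is again a diagram, since every element keeps its number of children of each level. Put
\[
\Alt(\Gamma;v_0,\ldots,v_n)=\sum_\sigma\sgn(\sigma)\,\Gamma^\sigma .
\]
Extensions commute with this operation, so these \emph{alternations} span a submodule $\sfK$ of $\sfD$.

\begin{proposition}\label{prop:K}
The submodule $\sfK$ is generated by finitely many alternations.
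\end{proposition}

\begin{proof}
Consider $\Alt(\Gamma;v_0,\ldots,v_n)$, where $\Gamma=(\pi,k)$ is a diagram on a levelled set $V$ of type $m$. We choose a subset $U\subset V$ in three steps.

First, take the $v_i$ and all their iterated parents. If $m<d$, these include the element of level $m$.

The second step is only needed for $m=d$. If no element of level $d$ has been chosen, add one. Let $q\ge1$ be the number of chosen elements of level $d$. By (D3), the sum of the numbers $k(u)-1$ is the number of all elements of level $d$ minus one, so it is at least $q-1$. Hence there are integers $1\le k_0(u)\le k(u)$ with $\sum(k_0(u)-1)=q-1$. Add the elements $u$ with $k_0(u)>1$; there are at most $q-1$ of them.

Third, for each chosen element of level $h$ with $1\le h\le m$, use (D2) to add a chain of its descendants of levels $h-1,\ldots,0$.

The size of $U$ is bounded in terms of $n$ and $d$, and the restrictions of $\pi$ and $k_0$ form a diagram $\Gamma_0$ on $U$. Since $U$ is closed under $\pi$, the children of new elements are new. Therefore $\Gamma=\varepsilon\Gamma_0$ for an extension $\varepsilon$, and $\Alt(\Gamma;v_0,\ldots,v_n)=\varepsilon\Alt(\Gamma_0;v_0,\ldots,v_n)$.
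\end{proof}

\subsection{The ascending chain condition}\label{sec:acc}

\begin{theorem}\label{th:model}
The submodules of $\sfD$ containing $\sfK$ satisfy the ascending chain condition.
\end{theorem}

\begin{proof}
Extensions preserve the type, and there are finitely many types. So we may fix the type $m$.

\emph{Step 1: diagrams as invariants.} For a levelled set $V$, consider the polynomial ring in the variables
\[
e_{v,i}\quad(v\text{ low}),\qquad p_{u,h,i}\quad\bigl(0\le h<\min(\ell(u),m)\bigr),\qquad t_u\quad(\ell(u)=d+1),
\]
where $u,v\in V$ and $1\le i\le n$. Let $G$ be a product of copies of $GL_n$ indexed by $h=0,\ldots,m-1$. The copy with index $h$ acts on $e_v=(e_{v,i})_i$ for $\ell(v)=h$ by the standard representation, and on $p_{u,h}=(p_{u,h,i})_i$ by its dual. It fixes all other variables.

Let $\sfM(V)$ be the span of the monomials that satisfy the following conditions:
\begin{itemize}
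\item[(M1)] the degree in $e_v$ is one for each low $v$;
\item[(M2)] the degree in $p_{u,\ell(u)-1}$ is positive if $1\le\ell(u)\le m$, and the degree in $t_u$ is positive if $\ell(u)=d+1$;
\item[(M3)] if $m=d$, the total degree in the $t_u$ is the number of tall elements minus one.
\end{itemize}
This subspace is $G$-stable. For a diagram $(\pi,k)$, put
\begin{equation}\label{eq:phi}
\phi(\pi,k)=\prod_v\Bigl(\sum_{i=1}^n e_{v,i}\,p_{\pi(v),\ell(v),i}\Bigr)\prod_ut_u^{k(u)} .
\end{equation}
Conditions (M1)--(M3) only restrict multidegrees, and on products of pairings they become (D1)--(D3). By the first fundamental theorem, $\phi$ maps $\sfD(V)$ onto $\sfM(V)^G$. By the second, its kernel is spanned by products of a minor of size $n+1$ with a monomial in the pairings and the $t_u$. These products are the alternations. Thus $\phi$ identifies $\sfD(V)/\sfK(V)$ with $\sfM(V)^G$.

For $U\subset V$, let $\sfE(U,V)$ be the span of the monomials for $V$ that do not involve $e_v$ with $v\in U$, satisfy (M1) and (M2) at all new elements, and have total degree in the $t_u$ equal to the number of new tall elements. This subspace is $G$-stable, and
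\[
\sfE(U,V)\,\sfM(U)\subset\sfM(V),\qquad \sfE(V,W)\,\sfE(U,V)\subset\sfE(U,W),\qquad 1\in\sfE(V,V).
\]
Formula \eqref{eq:phi} makes sense for extensions, and $\phi(\varepsilon\Gamma)=\phi(\varepsilon)\phi(\Gamma)$. By the first fundamental theorem, the elements $\phi(\varepsilon)$ span $\sfE(U,V)^G$.

\emph{Step 2: Higman's lemma.} By a submodule of $\sfM$ we mean a collection of subspaces preserved by isomorphisms and by multiplication by the spaces $\sfE(U,V)$. We show that such submodules satisfy the ascending chain condition.

Encode a monomial of $\sfM(V)$ by a word with one letter for each $u\in V$, in the order of $V$. That letter consists of the level of $u$, the index $i$ for which $e_{u,i}$ occurs (or $0$ if $u$ is not low), and the exponents of all the $p_{u,h,i}$ and of $t_u$. We regard the exponents as an element of $\mathbb N^{nd+1}$. Say that a letter is less than or equal to another one if their first two entries coincide and their exponents compare componentwise. This alphabet is well partially ordered.

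Suppose that the word of $\mu\in\sfM(U)$ embeds in the word of $\mu'\in\sfM(V)$. The embedding identifies $U$ with a subset of $V$, and then $\mu'=\nu\mu$ for a monomial $\nu$. Conditions (M1)--(M3) for $\mu$ and $\mu'$ give $\nu\in\sfE(U,V)$.

Order the variables first by the element of $V$ to which they belong, and then in some fixed way. The resulting lexicographic order of monomials is a well-order compatible with products and with inclusions $U\subset V$. Given a strictly increasing chain of submodules $N_1\subsetneq N_2\subsetneq\cdots$, choose $V_j$ with $N_j(V_j)\ne N_{j+1}(V_j)$. Then choose a monic $f_j\in N_{j+1}(V_j)\setminus N_j(V_j)$ whose leading monomial $\mu_j$ is as small as possible. By Higman's lemma, there are $i<j$, an inclusion $V_i\subset V_j$ and a monomial $\nu\in\sfE(V_i,V_j)$ such that $\mu_j=\nu\mu_i$. The element $\nu f_i$ belongs to $N_j$. So $f_j-\nu f_i$ belongs to $N_{j+1}\setminus N_j$ and has a smaller leading monomial, a contradiction.

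\emph{Step 3: descent to invariants.} Let $N$ be a submodule of $\sfD$ containing $\sfK$. Put
\[
\widetilde N(V)=\sum_{U\subset V}\sfE(U,V)\,\phi(N(U)).
\]
This is a $G$-stable submodule of $\sfM$. The Reynolds operator maps the summand indexed by $U$ to $\sfE(U,V)^G\phi(N(U))$, which lies in $\phi(N(V))$ by Step~1. Hence
\begin{equation}\label{eq:descent}
\widetilde N(V)^G=\phi(N(V)).
\end{equation}
As $N$ contains the kernel of $\phi$, it is determined by $\widetilde N$. The theorem now follows from Step~2.
\end{proof}

\subsection{Counting diagrams}

\begin{proposition}\label{prop:series}
Let $N$ be a submodule of $\sfD$ containing $\sfK$. Let $c_r$ be the sum of the dimensions of $\sfD(V)/N(V)$ over all levelled sets $V$ with underlying ordered set $\{1,\ldots,r\}$. Then the sequence $c_r$ is exponentially bounded, and $\sum c_rz^r$ is holonomic.
\end{proposition}

\begin{proof}
Fix the type and keep the notation of the last proof. By \eqref{eq:descent}, the space $\sfD(V)/N(V)$ is isomorphic to $(\sfM(V)/\widetilde N(V))^G$.

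Consider the weights of the diagonal torus of $G$. A monomial of $\sfM(V)$ of weight zero has total degree $r-1$ in the variables $p$ and $t$, and there are at most $(nd+1)r$ such variables. There are at most $(d+2)^rn^r$ choices for the levels and for the factors $e_{v,i}$. This gives the exponential bound.

The weight spaces of $\sfM(V)$ are finite-dimensional. By the Weyl character formula, the dimension of the invariants of $\sfM(V)/\widetilde N(V)$ is a fixed finite linear combination of weight multiplicities. The multiplicity of a weight $\chi$ is the number of monomials of $\sfM(V)$ of weight $\chi$ that are not leading monomials of $\widetilde N$. By Step~2, there is a finite list of words such that a monomial is a leading one exactly when some word of the list embeds in its word.

Consider all words of the given type that satisfy (M1) and (M2) and in which no word of the list embeds. We ignore (M3) for the moment. Membership in this set depends only on the letters with their exponents truncated at some constant, and it is recognised by a finite automaton reading the truncated letters. So this set has a rational generating series, in variables that record the length, the number of tall letters, the total degree in $t$, and, for each pair $(h,i)$, the total degrees in the $e_{v,i}$ with $\ell(v)=h$ and in the $p_{u,h,i}$.

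Condition (M3) and the condition that the weight is $\chi$ say that certain pairs of exponents in this series differ by prescribed constants. We impose them by multiplying by a monomial and taking diagonals. In the result, the exponent of each auxiliary variable $x$ is at most the length plus a constant. We can therefore sum over that exponent by multiplying by $1/(1-x)$, shifting, and taking one more diagonal. By Lipshitz's theorem \cite{Lip}, diagonals of holonomic power series are holonomic. So is, therefore, the series $\sum c_rz^r$.
\end{proof}

\section{Identities of left-symmetric algebras}\label{sec:main}

\subsection{The diagram of a tree}
Let $T$ be a tree whose vertex set $X$ is totally ordered. Define the level of a vertex as the minimum of its height and $d+1$. This makes $X$ a levelled set, whose type is the minimum of $d$ and the height of $T$. The \emph{diagram of $T$} records the parent of each low vertex and the number $k(u)$ of tall children of each vertex $u$ of level $d+1$.

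A tree of type less than $d$ is determined by its diagram. We call the trees of type $d$ \emph{tall}. The tall vertices of such a tree form a subtree containing the root, its \emph{skeleton}. The leaves of the skeleton are the vertices of level $d$, and (D3) counts its edges.

Every diagram is the diagram of a tree. For type $d$, arrange the elements of level $d+1$ in a path. Attach the elements of level $d$ to it so as to get the prescribed numbers $k(u)$, which is possible by (D3). (If the path is empty, there is a single element of level $d$.) Then attach the low elements according to $\pi$. For smaller types only the last step is needed. In both cases, (D1) and (D2) ensure that the levels are correct. We get a surjection
\[
\delta\colon\LS(X)\to\sfD[X],
\]
where $\sfD[X]$ is the direct sum of the spaces $\sfD(V)$ over all levelled sets $V$ with underlying ordered set $X$.

The next lemma extends the description of the free Novikov algebra by Dzhumadildaev and L\"ofwall \cite{DzL}, which is its case $d=0$.

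\begin{lemma}\label{lem:skeleton}
Two trees with the same diagram are congruent modulo the ideal generated by \eqref{eq:C}.
\end{lemma}

\begin{proof}
We only have to consider tall trees. To a tree $Y=y(S_1,\ldots,S_j)$ we attach the operator
\[
E_Y\colon T\mapsto y(S_1,\ldots,S_j,T)
\]
on the free algebra. The operator $R_Y$ is the sum of the operators attaching $T$ to the various vertices of $Y$. The term of the root is $E_Y$. Each other term is a product of operators $E_Z$, one for each vertex on the path to the root, with $Z$ smaller than $Y$. By induction, $E_Y$ is a linear combination of non-empty products of right multiplications. In particular, it preserves ideals.

A tall tree is obtained from a single vertex by applying at least $d$ operators $E_Y$, so it lies in the $d$-th right power of the free algebra. That right power is stable under right multiplications, which commute on it modulo \eqref{eq:C}. Hence for every tall tree $T$,
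\begin{equation}\label{eq:move}
y(S_1,\ldots,S_j,z(S'_1,\ldots,S'_l,T))\equiv z(S'_1,\ldots,S'_l,y(S_1,\ldots,S_j,T)).
\end{equation}
Applying further operators $E_Y$, we see that this \emph{move} can be made at any place of a tree. It does not change the diagram. It remains to prove that any two skeletons with the same vertices and the same numbers of children are connected by moves. In what follows we only look at the skeleton; low vertices travel with their parents.

Any two leaves $u,u'$ of the skeleton can be interchanged by moves. Indeed, let $c$ be their nearest common ancestor. Using \eqref{eq:move}, move all vertices strictly between $c$ and $u$ past $c$ towards the root, and then do the same for $u'$. Now $u$ and $u'$ are both children of $c$. The same moves take the skeleton with $u$ and $u'$ interchanged to the same result.

We finish by induction on the number of vertices that are not leaves. If there are none, the skeleton is a single vertex. Otherwise, choose a vertex $y$ of the second skeleton which is not a leaf and all of whose children are leaves. Suppose that in the first skeleton $y$ has a child $z$ that is not a leaf. Then a move \eqref{eq:move} decreases the number of descendants of $y$. So we may assume that all children of $y$ in the first skeleton are leaves too. After interchanging leaves, $y$ has the same children in both skeletons. We now treat $y$ together with its children as a single leaf and apply the induction hypothesis.
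\end{proof}

\subsection{Leading forms of identities}
For a diagram $\Gamma=(\pi,k)$ of type $m$ with level function $\ell$, put
\[
\omega(\Gamma)=\sum_{v\text{ low}}\ell(\pi(v)).
\]
The \emph{key} of $\Gamma$ is the triple $(m,\ell,-\omega(\Gamma))$, and the key of a tree is the key of its diagram. Keys of diagrams on the same ordered set $X$ are compared lexicographically. Here the level functions are themselves compared lexicographically, as words indexed by $X$. The \emph{leading form} of a nonzero element of $\sfD[X]$ is the sum of its terms with the smallest key.

Let $I$ be an ideal of $\LS$ containing \eqref{eq:C}. We denote by $\ini(I)$ the span of the leading forms of the nonzero elements of $\delta(I)$. It is the direct sum of its intersections with the spaces $\sfD(V)$. By Lemma~\ref{lem:skeleton}, $I(X)$ contains the kernel of $\delta$. Passing to leading forms preserves dimensions, so
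\begin{equation}\label{eq:dim}
\dim\LS(X)/I(X)=\dim\sfD[X]/\ini(I)[X].
\end{equation}

\begin{proposition}\label{prop:leading}
For every ideal $I$ containing \eqref{eq:C}, the collection $\ini(I)$ is a submodule of $\sfD$.
\end{proposition}

\begin{proof}
Consider two kinds of extensions. In both, the new elements may occupy any positions in the total order.
\begin{itemize}
\item[(a)] For type $d$, add one element $y$ of level $d+1$ with $k(y)=1$.
\item[(b)] Add the vertices of a tree $S$ of height $h\le d$, with their heights as levels and with their parents in $S$, and attach $S$ to an element $v$ with $\ell(v)>h$. If $h<d$, attaching means that $v$ becomes the parent of the root of $S$. If $h=d$, it means that $k(v)$ increases by one.
\end{itemize}

Every extension is a composite of these. To see this, first add the new elements of level $d+1$ using (a). The parent map arranges the remaining new elements into trees, in which levels equal heights by (D2). Each of these trees of height less than $d$ is attached, using (b), to the prescribed parent of its root. The number of the trees of height $d$ equals the total amount by which $k$ still has to increase. So we can attach them, using (b), in a way that gives the prescribed function $k$.

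Now take a nonzero element of $\delta(I(X))$, with leading form $\bar f$ of key $(m,\ell,-\omega)$. Lift it to $f\in\LS(X)$ by choosing one tree for each diagram. Then $f\in I(X)$ by Lemma~\ref{lem:skeleton}. Let $\varepsilon$ be an extension of the form (a) or (b) from $(X,\ell)$, and let $\ell'$ be the level function of its target. We shall find $g\in I$ such that $\delta(g)$ has the leading form $\varepsilon\bar f$.

In case (a), the type $m=d$ is the largest possible one, so all trees in $f$ are tall. Put $g=f\circ y$. Each tree acquires a new root $y$ of level $d+1$ with one tall child. The other levels and the value of $\omega$ do not change. Hence $\varepsilon\bar f$ is the leading form of $\delta(g)$.

In case (b), let $g$ be obtained from $f$ by substituting the tree $S\circ v=v(S)$ for $v$. A tree $T$ of $f$ gives a sum of trees $T'$, in which $S$ is attached to $v$ and some of the former children of $v$ are moved to vertices of $S$. The height of each vertex in $T'$ is at least its height in $T$ or in $S$, respectively. Let $\ell_T$ be the level function of $T$, and let $\ell'_T$ be its extension by the heights in $S$. Then the type of $T'$ is at least that of $T$, and the level function of $T'$ is pointwise at least $\ell'_T$.

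Inserting the same letters at the same places preserves the lexicographic order of words. So if the first two entries of the key of $T$ exceed $(m,\ell)$, then those of every $T'$ exceed $(m,\ell')$. We are left with the trees $T$ for which $\ell_T=\ell$. Among the corresponding trees $T'$, we only need those whose level function is exactly $\ell'$.

Suppose that no child of $v$ is moved. Since $\ell(v)>h$, no height changes, and $\delta(T')=\varepsilon\delta(T)$. Moreover, $\omega(\delta(T'))=\omega(\delta(T))+c$, where $c$ depends only on $\varepsilon$.

Suppose that some child of $v$ is moved. Its new parent has level at most $h\le d$, so that child is low. The level of its parent has dropped from $\ell(v)>h$ to at most $h$. Therefore $\omega(\delta(T'))<\omega(\delta(T))+c$.

It follows that all terms of $\delta(g)$ have keys at least $(m,\ell',-\omega-c)$, and that the terms with this key add up to $\varepsilon\bar f$. This element is nonzero because $\varepsilon$ is injective.
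\end{proof}

\subsection{Specht property}

\begin{theorem}\label{th:main}
Over a field of zero characteristic, every variety of left-symmetric algebras that has finite rank and satisfies \eqref{eq:C} for some $d\ge0$ is defined by finitely many identities.
\end{theorem}

\begin{proof}
Let $I\subset\LS$ be the ideal of identities of the variety, and let its rank be at most $n$. We first check that every alternation $\Alt(\Gamma;v_0,\ldots,v_n)$ belongs to $\delta(I)$. Choose a tree with the diagram $\Gamma$. The vertices $v_i$ have the same height, so the subtrees rooted at them are disjoint. Replace these subtrees by leaves, alternate in those leaves, and substitute the subtrees back. The result lies in $I$, and $\delta$ maps it to the given alternation.

By Proposition~\ref{prop:K}, finitely many alternations generate $\sfK$. Let $I_0\subset I$ be the ideal generated by \eqref{eq:C} and by a preimage in $I$ of each of them. All terms of an alternation have the same key, so a nonzero alternation is its own leading form. By Proposition~\ref{prop:leading}, we get $\sfK\subset\ini(I_0)$.

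If $I$ were not finitely generated, there would be a strictly increasing chain of ideals $I_0\subsetneq I_1\subsetneq\cdots$. By \eqref{eq:dim} and Proposition~\ref{prop:leading}, the $\ini(I_j)$ would form a strictly increasing chain of submodules of $\sfD$ containing $\sfK$. This contradicts Theorem~\ref{th:model}.
\end{proof}

The hypotheses of the theorem pass to subvarieties. So each variety in the following corollaries has the Specht property, that is, all its subvarieties are finitely based as well.

\begin{corollary}\label{cor:fields}
A left-symmetric algebra of polynomial vector fields in finitely many variables has a finite basis of identities if its right multiplications commute on one of its right powers. In particular, this holds for the algebras $\calN_n$, for the algebras of strictly triangular vector fields, and for all right nilpotent subalgebras of $\calL_n$.
\end{corollary}

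\begin{corollary}\label{cor:fd}
A finite-dimensional left-symmetric algebra has a finite basis of identities if its right multiplications commute on one of its right powers. In particular, this holds if it is right nilpotent.
\end{corollary}

\begin{proof}[Proof of Corollaries \ref{cor:fields} and \ref{cor:fd}]
These algebras have finite rank by Proposition~\ref{prop:examples}.
\end{proof}

We also recover the result of \cite{DIU} that motivated this work.

\begin{corollary}
Over a field of zero characteristic, every variety of Novikov algebras is finitely based.
\end{corollary}

\begin{proof}
Novikov algebras satisfy $(\mathrm{C}_0)$. For $d=0$, interchanging two leaves of a tree does not change its diagram. So Novikov algebras have rank at most one by Lemma~\ref{lem:skeleton}.
\end{proof}

\subsection{Codimensions and solvability}

\begin{theorem}\label{th:codim}
Under the hypotheses of Theorem~\ref{th:main}, the codimensions of the variety are exponentially bounded and satisfy a nontrivial linear recurrence with polynomial coefficients.
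\end{theorem}

\begin{proof}
Let $I$ be the ideal of identities. We have seen that $\ini(I)$ is a submodule of $\sfD$ containing $\sfK$. By \eqref{eq:dim}, the codimensions are the numbers $c_r$ of Proposition~\ref{prop:series} for $N=\ini(I)$.
\end{proof}

The commutator $[x,y]=x\circ y-y\circ x$ makes every left-symmetric algebra a Lie algebra. The following statement needs no assumption on the rank.

\begin{proposition}
A variety of left-symmetric algebras satisfying \eqref{eq:C} consists of Lie-solvable algebras if and only if it does not contain the variety of all Novikov algebras.
\end{proposition}

\begin{proof}
The Novikov algebra $\calL_1$ is not Lie-solvable, which gives one implication. Conversely, suppose that the variety has an identity that fails in some Novikov algebra, and let $A$ belong to the variety. The right power $A^{[d]}$ is a subalgebra, and it is a Novikov algebra by \eqref{eq:C}. It satisfies a nontrivial Novikov identity. By \cite{DIU}, in zero characteristic such an algebra is Lie-solvable. Since $[A^{[j]},A^{[j]}]\subset A^{[j+1]}$ for all $j$, the algebra $A$ is Lie-solvable too.
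\end{proof}

We close with the role of the two hypotheses of Theorem~\ref{th:main}. The identity \eqref{eq:C} cannot be omitted, since the algebra of \cite{IU} is finite-dimensional and hence has finite rank. We do not know whether the assumption on the rank can be omitted. Our method does need it, because Theorem~\ref{th:model} is false for arbitrary submodules of $\sfD$. Indeed, take $d=2$ and consider the diagrams with one element of level $2$, followed by $r$ elements of level $1$ and then by $r$ elements of level $0$. These diagrams correspond to permutations of $r$ letters, and one of them is an extension of another only if the first permutation contains the second as a pattern. An infinite antichain of permutations \cite{SB} therefore generates a submodule of $\sfD$ that is not finitely generated.

\end{document}
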